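\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Iwahori-Hecke Algebras of Reductive Groups]
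{Iwahori-Hecke Algebras of Reductive Groups\\
over Higher Dimensional Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Iwahori-Hecke algebra of an arbitrary split reductive group over a local field of any dimension $n\ge 2$, with respect to the integral structure of rank $n$. We determine which of the coset counts in a convolution are finite, and prove that the finite ones are the structure constants of an associative algebra. This algebra is obtained from the affine Hecke algebra by an explicit extension of the center. As consequences we compute its center and establish a Satake isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Three classical theorems describe the Hecke algebras of a split reductive group $\bG$ over a local field. Iwahori and Matsumoto computed the convolution of double cosets of an Iwahori subgroup \cite{IM}. Bernstein identified the center of the resulting algebra with a ring of Weyl group invariants, and by Satake's theorem the same ring is the spherical Hecke algebra (see \cite{HKP}). An $n$-dimensional local field $F$ has a ring of integers $O$ of rank $n$ with finite residue field, so $G=\bG(F)$ still contains the subgroup $K=\bG(O)$ and an Iwahori subgroup $I$. For $n\ge2$, however, most of their double cosets contain uncountably many cosets, and the existence of a convolution product is already a problem.

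For $n=2$, Hecke algebras and representations attached to other subgroups have been studied by Kapranov \cite{Ka}, Gaitsgory and Kazhdan \cite{GK}, Braverman and Kazhdan \cite{BK1}, and Braverman, Kazhdan and Patnaik \cite{BKP}. For $K$ and $I$ the known results concern $SL_2$. Kim and Lee \cite{KL} constructed its spherical Hecke algebra over a $2$-dimensional local field and proved a Satake isomorphism by means of Fesenko's measure \cite{Fe}. Lee \cite{L} defined a convolution of double cosets of $I$ by counting cosets and restricting the support, and checked case by case that it is well defined. He proposed the extension of both constructions to reductive groups. Another Iwahori-Hecke algebra of $SL_2$ was obtained by motivic integration in Avni's appendix to \cite{HK}. More recently, Ma \cite{Ma} defined a convolution algebra of $\mathbb C((X))$-valued functions on general linear groups for $n=2$, spanned by functions lifted from the residue field, and Ma and Zhu \cite{MZ} constructed invariant measures on algebraic groups for all $n$. To our knowledge, algebras of double cosets of $K$ or $I$ have not been constructed for any group of semisimple rank greater than one.

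In this paper we solve Lee's problem for every split reductive group and every $n\ge 2$, in all characteristics. Let $E$ be the $1$-dimensional residue field of $F$. The valuation of $F$ with residue field $E$ divides $G$ into Cartan cells $C_\lambda$, indexed by a monoid $L^+$ of dominant elements. We prove that the number of cosets contributing to the product of two double cosets in $C_\lambda$ and $C_\mu$ is finite at every point of $C_{\lambda+\mu}$, and is zero or uncountable at every other point (Theorem \ref{thm-finite}). Keeping all the finite numbers, we obtain an associative algebra $\cH(G,I)$. The construction applies to the inverse image of any compact open subgroup of $\bG(E)$, and in particular to $K$. For $SL_2$ and $n=2$ our space of functions is Lee's, and Theorem \ref{thm-finite} contains his theorem. The products differ, because his support condition also discards some finite numbers. We show in the appendix that this makes his product non-associative, contrary to \cite[Proposition 2.11]{L}.

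We then determine the algebra completely. Let $\cH_0$ be the affine Hecke algebra of $\bG(E)$, let $R$ be the group algebra of the cocharacter lattice, and let $Z=R^{W_0}$ be the center of $\cH_0$. Write $\widehat R$ for the completion of $R$ in the direction of the negative coroots, and $W_\lambda$ for the stabilizer of $\lambda$ in the Weyl group $W_0$. Theorem \ref{thm-structure} states that
\[
\cH(G,I)\cong \cZ\otimes_Z\cH_0,\qquad\text{where}\qquad
\cZ=\bigoplus_{\lambda\in L^+}\widehat R^{\,W_\lambda}\,Y^\lambda .
\]
The ring $\cZ$ is the center of $\cH(G,I)$ (Theorem \ref{thm-center}), and an explicit Satake transform identifies it with $\cH(G,K)$ (Theorem \ref{thm-satake}). Thus the spherical algebra is the center of the Iwahori-Hecke algebra in every dimension, whereas the center found in \cite{L} is only $Z$.

Several ideas come from earlier work. Counting cosets on a restricted support is the method of \cite{KL,L}. Modulo a congruence subgroup, the cells $C_\lambda$ are the boundary degenerations of $\bG(E)$. Functions of bounded support on these spaces, and the inversion of intertwining operators on them, were studied by Bezrukavnikov and Kazhdan \cite{BeK} and by Wang \cite{Wa}, who also extended the Satake isomorphism to completed Hecke algebras. Our product is analogous to the one in the associated graded of the Hecke algebra of the first congruence subgroup over an ordinary local field \cite{BK2}. The use of the universal principal series follows \cite{HKP}, and Proposition \ref{prop-base} is modelled on Lusztig's first reduction theorem \cite{Lu}. We do not attempt to give the uncountable coset spaces a nonzero volume.

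The paper has three sections and an appendix. Section 1 describes the double cosets. In Section 2 we prove the finiteness theorem and construct the algebras. Section 3 treats the structure of $\cH(G,I)$, its center and the Satake isomorphism. The appendix contains a Macdonald formula and the comparison with \cite{L}.

\section{Cartan and Bruhat Decompositions}

In this section we set up notation and describe the double cosets in $G$ in terms of groups over $E$. For higher dimensional local fields we refer to \cite{Zh}.

\medskip

Let $F$ be a local field of dimension $n\ge2$, with residue fields $F_{n-1},\dots,F_1=E$, $F_0=\mathbb F_q$ and local parameters $t_1,\dots,t_n$. Let $v:F^\times\to\mathbb Z^n=\mathbb Z\times\Gamma$ be the corresponding valuation, where $\Gamma=\mathbb Z^{n-1}$ and the order is lexicographic from the right. Its $\Gamma$-component $v'$ is also a valuation. We denote the valuation rings of $v$ and $v'$ by $O\subset\cO$. The residue field of $\cO$ is $E$, and $O$ is the inverse image of its ring of integers $O_E$. A bar denotes reduction from $\cO$ to $E$. We put $\pi=\bar t_1$ and write $\ord$ for the valuation of $E$. The valuation of a vector or matrix is the least valuation of its entries.

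Let $\bG$ be a split connected reductive group over $\mathbb Z$, with opposite Borel subgroups $\bB=\bT\bU$ and $\bB^-=\bT\bU^-$, Weyl group $W_0$, cocharacter lattice $\Lambda$ and root homomorphisms $u_\alpha$. Let $\rho$ be half the sum of the positive roots. We represent elements of $W_0$ in $\bG(\mathbb Z)$, and put
\[
G=\bG(F),\qquad \cK=\bG(\cO),\qquad \bar G=\bG(E),\qquad \cK^+=\ker(\cK\twoheadrightarrow\bar G).
\]
A \emph{level subgroup} $J\subset\cK$ is the inverse image of a compact open subgroup $\bar J\subset\bar G$. The main examples are $K=\bG(O)$ and the \emph{Iwahori subgroup} $I\subset K$, the inverse image of $\bB(\mathbb F_q)$. As usual $I=I^+\bT(O)I^-$, where $I^+=\bU(O)$ and $I^-=I\cap\bU^-(F)$.

Put $L=\Lambda\otimes\Gamma$. We write $t^\gamma=t_2^{\gamma_2}\cdots t_n^{\gamma_n}$ for $\gamma\in\Gamma$, and $t^\lambda=\lambda_2(t_2)\cdots\lambda_n(t_n)$ for $\lambda\in L$. Let $L^+$ be the set of $\lambda$ such that $\pair\alpha\lambda\ge0$ in $\Gamma$ for all $\alpha>0$. For $\lambda\in L^+$, the roots with $\pair\alpha\lambda$ zero, positive and negative define a standard Levi subgroup $\bM$ and unipotent groups $\bN$ and $\bN^-$. We write $M,N,N^-,U$ for the groups of $E$-points, and put $K_M=\bar K\cap M$ and $I_M=\bar I\cap M$. The Weyl group of $\bM$ is denoted by $W_\lambda$ or $W_M$, and $W^\lambda$ is the set of shortest representatives of $W_0/W_\lambda$.

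The letter $\omega$ always denotes an antidominant character of $\bT$; these generate the character lattice. Let $V_\omega$ be the Weyl module over $\mathbb Z$ with lowest weight $\omega$. Let $e_\omega$ be a generator of its lowest weight space and $e_\omega^*$ the corresponding coordinate function, viewed as a row vector. Then $\bU^-$ fixes $e_\omega$ and $\bU$ fixes $e^*_\omega$. We use two standard facts.
\begin{itemize}
\item[(F1)] If $\mathfrak o$ is a valuation ring with fraction field $k$, then $\bG(k)=\bB(k)\bG(\mathfrak o)=\bB^-(k)\bG(\mathfrak o)$. This is the valuative criterion for the flag scheme.
\item[(F2)] Multiplication $\bU\times\bU^-\to\bG$ is a closed immersion. Its image is defined by the equations $e^*_\omega ge_\omega=1$.
\end{itemize}

\begin{Prop}\label{prop-cartan}
We have $G=\coprod_{\lambda\in L^+}C_\lambda$, where $C_\lambda=\cK t^\lambda\cK$.
\end{Prop}

\begin{proof}
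An element of $C_\lambda$ acts on $V_\omega$ by a matrix of $v'$-valuation $\pair\omega\lambda$, so the cells are disjoint. Every $W_0$-orbit in $L$ meets $L^+$, so it remains to prove $G=\cK\bT(F)\cK$. For $n=2$ this is the Cartan decomposition over a complete discrete valuation field \cite{BT}.

Let $n>2$, and let $\mathfrak o$ be the discrete valuation ring of $F$. Write $x\in G$ as $k_1\tau k_2$, with $k_i\in\bG(\mathfrak o)$ and $\tau=\eta(t_n)$ for a dominant $\eta\in\Lambda$. Let $\bM,\bN,\bN^-$ be attached to $\eta$. The group $\cK$ contains the kernel of $\bG(\mathfrak o)\to\bG(F_{n-1})$, so (F1) for $F_{n-1}$ gives $k_1\in\cK\bM(\mathfrak o)\bN^-(\mathfrak o)$ and $k_2\in\bN(\mathfrak o)\bM(\mathfrak o)\cK$. This kernel contains $\tau\bN(\mathfrak o)\tau^{-1}$ and $\tau^{-1}\bN^-(\mathfrak o)\tau$. Hence $x\in\cK\bM(\mathfrak o)\tau\cK$. By induction, applied to $\bM$ and $F_{n-1}$, we have $\bM(\mathfrak o)=\bM(\cO)\bT(\mathfrak o)\bM(\cO)$. Since $\tau$ centralizes $\bM$, the assertion follows.
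\end{proof}

For $g,h\in\bar G$ with lifts $\tilde g,\tilde h\in\cK$, we abbreviate the double coset $\cK^+\tilde gt^\lambda\tilde h\cK^+$ to $gt^\lambda h$. It does not depend on the lifts. All functions on $G$ considered below are constant on such double cosets.

\begin{Lem}\label{lem-stab}
Let $\lambda\in L^+$. Then $gt^\lambda h=g't^\lambda h'$ if and only if $g'\in gN^-m$ and $h'\in m^{-1}Nh$ for some $m\in M$.
\end{Lem}

\begin{proof}
The condition is sufficient because $t^\lambda$ centralizes $\bM$, while $t^\lambda\bN(\cO)t^{-\lambda}$ and $t^{-\lambda}\bN^-(\cO)t^\lambda$ lie in $\cK^+$. For the converse, let $k_1,k_2\in\cK$ satisfy $k_1=t^\lambda k_2t^{-\lambda}$. We must show that $\bar k_1\in N^-m$ and $\bar k_2\in Nm$ for the same $m\in M$.

Choose a closed embedding $\bG\subset GL(V)$ over $\mathbb Z$, and grade $V=\bigoplus V^\gamma$ so that $t^\lambda$ acts on $V^\gamma$ by $t^\gamma$. The block of $k_1$ from $V^\gamma$ to $V^{\gamma'}$ is $t^{\gamma'-\gamma}$ times that of $k_2$. Thus $\bar k_1$ does not raise degrees, $\bar k_2$ does not lower them, and their diagonal blocks agree. Choose a homomorphism $\Gamma\to\mathbb Z$ preserving the signs of the finitely many elements $\gamma'-\gamma$ and $\pair\alpha\lambda$. It takes $\lambda$ to a cocharacter $\eta$ defining the same groups $M,N,N^-$. The limits $\lim_{s\to\infty}\eta(s)\bar k_1\eta(s)^{-1}$ and $\lim_{s\to0}\eta(s)\bar k_2\eta(s)^{-1}$ exist and are equal, which is the required statement.
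\end{proof}

Let $W=N_{\bG}(\bT)(F)/\bT(O)=(\Lambda\oplus L)\rtimes W_0$. For $\eta\in\Lambda$ we write $\pi^\eta$ both for $\eta(\pi)\in\bar G$ and for the class of $\eta(t_1)$ in $W$. The last assertion of the next proposition is known; see \cite{Pa,Ka}, and \cite{HIL} for valuations of arbitrary rank.

\begin{Prop}\label{prop-bruhat}
The maps $m\mapsto Kmt^\lambda K$ and $(a,m,b)\mapsto Iamt^\lambda b^{-1}I$ are bijections
\[
K_M\backslash M/K_M\to K\backslash C_\lambda/K,\qquad
W^\lambda\times(I_M\backslash M/I_M)\times W^\lambda\to I\backslash C_\lambda/I .
\]
In particular, $G=\coprod_{w\in W}IwI$.
\end{Prop}

\begin{proof}
We have
\begin{equation}\label{eqn-orbits}
\bar G=\coprod_{a\in W^\lambda}\bar IaN^-M=\coprod_{b\in W^\lambda}MNb^{-1}\bar I .
\end{equation}
Elements of $W^\lambda$ take the positive roots of $\bM$ to positive roots. By the Iwahori factorization, the groups $a^{-1}\bar Ia\cap N^-M$ and $b^{-1}\bar Ib\cap MN$ therefore contain $I_M$ and project onto it. Lemma \ref{lem-stab} now gives the second bijection. The first follows in the same way from $\bar G=\bar KN^-M=MN\bar K$. Finally, $I_M\backslash M/I_M=\Lambda\rtimes W_\lambda$, and the elements of $W$ in $C_\lambda$ are the $amt^\lambda b^{-1}$ with $m\in\Lambda\rtimes W_\lambda$.
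\end{proof}

\section{Iwahori-Hecke algebras}

In this section we introduce a support condition, decide which convolution sums are finite, and construct the Hecke algebra of an arbitrary level subgroup.

\medskip

Let $x\in C_\lambda$. The matrix of $t^{-\pair\omega\lambda}x$ on $V_\omega$ has entries in $\cO$, and we denote its reduction by $x_\omega$. Let $p_\lambda$ be the projector of $V_\omega$ onto the sum of the spaces of weights $\omega'$ with $\pair{\omega'-\omega}\lambda=0$. Then
\[
(gt^\lambda h)_\omega=g\,p_\lambda\,h\qquad(g,h\in\bar G).
\]
The projector $p_\lambda$ commutes with $M$ and fixes $e_\omega$ and $e^*_\omega$. Moreover $p_\lambda u=p_\lambda=u^-p_\lambda$ for $u\in N$ and $u^-\in N^-$.

\begin{Def}
A subset $B\subset C_\lambda$ is \emph{bounded} if, for each $\omega$, the matrices $x_\omega$ with $x\in B$ form a bounded set of matrices over $E$.
\end{Def}

Every double coset of a level subgroup is bounded. Left and right translations by elements of $\cK$ preserve boundedness.

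\begin{Lem}\label{lem-proper}
\begin{enumerate}
\item If $y\in C_\lambda$ and $y^{-1}t^{\lambda+\mu}\in C_\mu$, then $y\in t^\lambda\cK$.
\item A subset of $\bar G$ is relatively compact if, for each $\omega$, the vectors $e^*_\omega h$ and $h^{-1}e_\omega$ are bounded as $h$ runs through it.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $(k,\mathfrak o,\val)$ be $(F,\cO,v')$ or $(E,O_E,\ord)$, and let $h\in\bG(k)$. By (F1) we can write $h=usk_1=u^-s'k_2$ with $u\in\bU(k)$, $u^-\in\bU^-(k)$, $s,s'\in\bT(k)$ and $k_i\in\bG(\mathfrak o)$. Then
\[
\val(e^*_\omega h)=\val\omega(s),\qquad \val(h^{-1}e_\omega)=-\val\omega(s'),\qquad u^{-1}u^-=sk_1k_2^{-1}s'^{-1}.
\]
The sum of these two valuations is at most $0$, because $(e^*_\omega h)(h^{-1}e_\omega)=1$.

(1) Put $h=t^{-\lambda}y$ and $z=y^{-1}t^{\lambda+\mu}$. The vectors $e^*_\omega h=t^{-\pair\omega\lambda}e_\omega^*y$ and $h^{-1}e_\omega=t^{-\pair\omega\mu}ze_\omega$ have entries in $\cO$. So both valuations vanish for all $\omega$, and $s,s'\in\bT(\cO)$. Hence $u^{-1}u^-\in\cK$. By (F2) we get $u\in\cK$, and so $h\in\cK$.

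(2) Both valuations are bounded below, hence also above. Therefore $s$, $s'$ and $u^{-1}u^-$ stay in compact sets. By (F2) so does $u$, and then so does $h$.
\end{proof}

\begin{Thm}\label{thm-finite}
Let $J$ be a level subgroup, and let $B_1\subset C_\lambda$ and $B_2\subset C_\mu$ be bounded unions of double cosets of $J$. For $x\in G$ put
\[
\mathcal Y(x)=\{\,yJ\in G/J:\ y\in B_1,\ y^{-1}x\in B_2\,\}.
\]
\begin{enumerate}
\item If $x\in C_{\lambda+\mu}$, then $\mathcal Y(x)$ is finite.
\item If $x\notin C_{\lambda+\mu}$, then $\mathcal Y(x)$ is empty or uncountable.
\item The set $B_1B_2\cap C_{\lambda+\mu}$ is bounded.
\end{enumerate}
\end{Thm}

\begin{proof}
Write $x=k_1t^\nu k_2$ with $k_i\in\cK$ and $\nu\in L^+$. The set $\mathcal Y=k_1^{-1}\mathcal Y(x)$ consists of the $yJ$ with $y\in k_1^{-1}B_1$ and $y^{-1}t^\nu\in B_2k_2^{-1}$.

(1) If $yJ\in\mathcal Y$, then $y=t^\lambda h$ with $h\in\cK$ by Lemma \ref{lem-proper}(1). The matrices $y_\omega=p_\lambda\bar h$ and $(y^{-1}t^\nu)_\omega=\bar h^{-1}p_\mu$ are bounded, and so are $e^*_\omega\bar h$ and $\bar h^{-1}e_\omega$. Lemma \ref{lem-proper}(2) leaves finitely many possibilities for $\bar h\bar J$.

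(2) Suppose that $\mathcal Y$ is countable and contains $yJ$. We will show that $\nu=\lambda+\mu$. The group $J_1=k_1^{-1}Jk_1\cap k_2Jk_2^{-1}$ is a level subgroup, and $\Delta=J_1\cap t^\nu J_1t^{-\nu}$ acts on $\mathcal Y$ from the left. So the $\Delta$-orbit of $y\cK$ is countable. Put $\gamma_\alpha=\max(0,\pair\alpha\nu)$ for each root $\alpha$. The group $\Delta$ contains every $s\in\bT(\cO)$ with $\bar s$ close to $1$, and every $u_\alpha(t^{\gamma_\alpha}c)$ with $c\in\cO$ and $\bar c$ close to $0$.

By (F1), $y\cK=t^\xi u\cK$ with $\xi\in L$ and $u\in\bU(F)$. Assume that $u\notin\bU(\cO)$. Let $\bU_i$ be the product of the root groups of height at least $i$. We change $u$ within $u\bU(\cO)$ so that $u\in\bU_i(F)$ with $i$ maximal. Then some coordinate $c_\alpha$ of $u$ in $\bU_i/\bU_{i+1}$ is not in $\cO$. If $s\in\bT(\cO)$ fixes $y\cK$, then $u^{-1}sus^{-1}\in\bU_i(\cO)$. This gives $(\alpha(s)-1)c_\alpha\in\cO$, and so $\alpha(\bar s)=1$. But $\alpha$ takes uncountably many values on each open subgroup of $\bT(E)$, so the orbit would be uncountable. Therefore $y\cK=t^\xi\cK$.

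If $\pair\alpha\xi>\gamma_\alpha$, elements $u_\alpha(t^{\gamma_\alpha}c)$ with distinct $\bar c$ move $t^\xi\cK$ to distinct cosets, which is again impossible. Hence $\pair\alpha\xi\le\gamma_\alpha$ for all roots. This says that $\xi\in L^+$ and $\nu-\xi\in L^+$. Since $y\in C_\xi$ and $y^{-1}t^\nu\in C_{\nu-\xi}$, we get $\lambda=\xi$ and $\mu=\nu-\xi$.

(3) If $y\in C_\lambda$, $z\in C_\mu$ and $yz\in C_{\lambda+\mu}$, then $(yz)_\omega=y_\omega z_\omega$.
\end{proof}

\begin{Def}
Let $\cH_\lambda(J)$ be the space of $J$-bi-invariant functions $G\to\mathbb C$ whose support is a bounded subset of $C_\lambda$, and put $\cH(G,J)=\bigoplus_{\lambda\in L^+}\cH_\lambda(J)$. For $f\in\cH_\lambda(J)$ and $f'\in\cH_\mu(J)$ we define
\[
(f*f')(x)=\sum_{y\in G/J}f(y)f'(y^{-1}x)
\]
if the sum has finitely many nonzero terms, and $(f*f')(x)=0$ otherwise. The product is extended bilinearly. We call $\cH(G,I)$ the \emph{Iwahori-Hecke algebra} and $\cH(G,K)$ the \emph{spherical Hecke algebra} of $G$.
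\end{Def}

By Theorem \ref{thm-finite} we have $f*f'\in\cH_{\lambda+\mu}(J)$, and Lemma \ref{lem-proper}(1) gives
\begin{equation}\label{eqn-kernel}
(f*f')(gt^{\lambda+\mu}g')=\sum_{h\in\bar G/\bar J}f(gt^\lambda h)\,f'(h^{-1}t^\mu g')\qquad(g,g'\in\bar G).
\end{equation}

\begin{Prop}\label{prop-assoc}
The space $\cH(G,J)$ is an associative $L^+$-graded algebra. Its identity is the characteristic function of $J$, and $\cH_0(J)$ is the usual Hecke algebra of $(\bar G,\bar J)$.
\end{Prop}

\begin{proof}
Let $f,f',f''$ have degrees $\lambda,\mu,\nu$. By (\ref{eqn-kernel}), the values of $(f*f')*f''$ and $f*(f'*f'')$ at $gt^{\lambda+\mu+\nu}g'$ are the two iterated sums of
\[
f(gt^\lambda h)\,f'(h^{-1}t^\mu h')\,f''(h'^{-1}t^\nu g')
\]
over $h,h'\in\bar G/\bar J$. Theorem \ref{thm-finite}, applied to $(|f|*|f'|)*|f''|$, shows that only finitely many of these terms are nonzero. So the two sums agree. The other assertions follow from (\ref{eqn-kernel}), because a subset of $C_0$ is bounded exactly when its image in $\bar G$ is relatively compact.
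\end{proof}

\section{The structure of $\cH(G,I)$}

In this section we first prove relations of Iwahori-Matsumoto type. We then let $\cH(G,I)$ act on a completed principal series of $\bar G$ and compute the image of each graded piece. The structure theorem, the center and the Satake isomorphism follow from this computation.

\medskip

We write $\cH_\lambda=\cH_\lambda(I)$, and $\chi_w$ for the characteristic function of $IwI$. The algebra $\cH_0$ is the affine Hecke algebra of $\Lambda\rtimes W_0\subset W$, and its basis elements $\chi_w$ are invertible \cite{IM}.

\begin{Lem}\label{lem-IM}
\begin{enumerate}
\item If $\tau,\tau'\in\bT(F)$ and $\alpha(\tau),\alpha(\tau')\in O$ for all $\alpha>0$, then $\chi_\tau*\chi_{\tau'}=\chi_{\tau\tau'}$.
\item If $w\in W$ and $s\in\Lambda\rtimes W_0$ is a simple affine reflection, then $\chi_w*\chi_s=\chi_{ws}$ or $\chi_{ws}*\chi_s=\chi_w$. The same holds for multiplication on the left.
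\item If $w\in W$ lies in $C_\lambda$, then $\chi_w\in\cH_0*\chi_{t^\lambda}*\cH_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $\tau I^+\tau^{-1}\subset I^+$ and $\tau^{-1}I^-\tau\subset I^-$, and likewise for $\tau'$. Hence $I\tau I\tau'I=I\tau\tau'I$. The value of the product at $\tau\tau'$ is the number of cosets in
\[
I\tau I\cap\tau\tau'I\tau'^{-1}I\ \subset\ \tau\bigl(\bU(F)I\cap\bU^-(F)I\bigr).
\]
The right side is $\tau I$ by (F2), so this number is $1$.

(2) Let $\alpha+i$ be the simple affine root of $s$, and put $U_+=u_\alpha(t_1^iO)$ and $U_-=sU_+s^{-1}$. The corresponding facts in $\bar G$ give $IsI=U_+sI$ and $U_-\subset I\cup IsI$. The groups $wU_\pm w^{-1}$ have the form $u_\beta(cO)$ and $u_{-\beta}(c^{-1}O)$, so one of them lies in $I$. Replacing $w$ by $ws$ if necessary, we assume $wU_+w^{-1}\subset I$. Then $IwIsI=IwsI$, and $(\chi_w*\chi_s)(ws)$ is the number of cosets in $IwI\cap wU_-I$. If $u\in U_-\setminus I$, then $wu\in wIsI\subset IwsI$. So only $wI$ is counted, and $\chi_w*\chi_s=\chi_{ws}$. The left-hand version follows by inverting group elements.

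(3) The group $\Lambda\rtimes W_0$ is generated by the simple affine reflections and by elements normalizing $I$. Since $w\in(\Lambda\rtimes W_0)t^\lambda W_0$, the assertion follows from (2).
\end{proof}

Let $R=\mathbb C[\Lambda]$, with basis $X^\eta$. Let $\widehat R$ be the set of series $\sum c_\eta X^\eta$ on whose support each $\omega$ is bounded below. Equivalently, the support lies in finitely many translates of the monoid generated by the negative coroots. Thus $\widehat R$ is a ring, and it is a domain, as one sees from the terms on which $\rho$ is largest. For a standard Levi subgroup we put $Z_M=R^{W_M}$, and we let $\widehat Z_M=\widehat R^{\,W_M}$ be the subring of series with $W_M$-invariant coefficients. We write $Z=R^{W_0}$.

We fix $\lambda\in L^+$ and its Levi subgroup $M$. Let $H_M$ be the Hecke algebra of $(M,I_M)$, with basis $\chi^M_w$ for $w\in\Lambda\rtimes W_M$. Let $\cV_M$ be the right $H_M$-module of finitely supported functions on $\bT(O_E)(U\cap M)\backslash M/I_M$. It has a basis of characteristic functions $\phi_w$, with the same index set. The ring $R$ acts on it by normalized left translations, $X^\eta\phi_w=q^{-\pair\rho\eta}\phi_{\pi^\eta w}$. We use the following classical results; see \cite[\S\S1--4]{HKP}.
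\begin{itemize}
\item[(H1)] The map $h\mapsto\phi_1*h$ is a bijection $H_M\to\cV_M$, triangular for the Bruhat order in the above bases. For $w\in W_M$ it takes $\chi_w^M$ to $\phi_w$.
\item[(H2)] The formula $\phi_1*\theta(r)=r\phi_1$ defines an embedding of algebras $\theta:R\to H_M$. If $\eta$ is dominant, then $\theta(X^\eta)=q^{-\pair\rho\eta}\chi^M_{\pi^\eta}$. For $w\in W_M$ we have $\chi^M_w\theta(r)\in\theta(wr)\chi^M_w+\sum_{w'<w}\theta(R)\chi^M_{w'}$.
\item[(H3)] The center of $H_M$ is $\theta(Z_M)$. If $\epsilon_{K_M}$ is the idempotent of $K_M$, then $\epsilon_{K_M}H_M\epsilon_{K_M}$ is free over the center with basis $\epsilon_{K_M}$.
\end{itemize}
Our normalization uses the $\rho$ of $\bG$ instead of that of $\bM$. This only twists $R$ by an automorphism commuting with $W_M$. We regard $H_M$ as a $Z_M$-algebra through $\theta$. By (H1) and (H3), $\theta(z)$ acts on $\cV_M$ as the scalar $z$ when $z\in Z_M$.

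Next we complete $H_M$; compare \cite[\S\S2--3]{Wa}. Fix a finite set $\Omega$ generating the monoid of antidominant characters. For an integer $c\ge0$ put
\[
\Sigma_c=\{\eta\in\Lambda:\pair\omega{w\eta}\ge-c\ \text{ for all }\omega\in\Omega,\ w\in W_M\},\qquad
M(c)=\bigcup_{\eta\in\Sigma_c}K_M\pi^\eta K_M .
\]
Over $\mathbb Q$, the space $p_\lambda V_\omega$ is the irreducible $\bM$-module of lowest weight $\omega$. Hence for $m\in K_M\pi^\eta K_M$ we have
\begin{equation}\label{eqn-ord}
\ord(mp_\lambda\,|\,V_\omega)=\min_{w\in W_M}\pair\omega{w\eta}.
\end{equation}
It follows that $M(c)M(c')\subset M(c+c')$, and that a set of elements $mt^\lambda$ is bounded if and only if the $m$ lie in one $M(c)$. Let $\widehat H_M(c)$ be the space of all $I_M$-bi-invariant functions supported on $M(c)$, and put $\widehat H_M=\bigcup_c\widehat H_M(c)$.

We set $\deg\eta=-\sum_\alpha\pair\alpha\eta$, the sum being over the roots of $\bN$. This extends to a homomorphism $M\to\mathbb Z$, and gives compatible gradings on $R$, $H_M$ and $\cV_M$. Finally, we choose a dominant $\nu\in\Lambda$ whose stabilizer in $W_0$ is $W_M$, and put
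\[
D=\prod_{\nu'\in W_0\nu,\ \nu'\ne\nu}(X^\nu-X^{\nu'})\in Z_M .
\]

\begin{Lem}\label{lem-complete}
\begin{enumerate}
\item The degree is positive on $\Sigma_0\setminus\{0\}$, and each set $\{\eta\in\Sigma_c:\deg\eta\le d\}$ is finite.
\item The space $\widehat H_M$ is an algebra under convolution, and $\widehat H_M=\widehat Z_M\otimes_{Z_M}H_M$.
\item The element $D$ is invertible in $\widehat Z_M$, and $\widehat Z_M$ is flat over $Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\eta\in\Lambda\otimes\mathbb R$ satisfy the inequalities defining $\Sigma_0$. Each $w\eta$ with $w\in W_M$ is a nonpositive combination of simple coroots. A simple coroot has degree $0$ if it belongs to $\bM$, and negative degree otherwise. So $\deg\eta\ge0$. If $\deg\eta=0$, only coroots of $\bM$ occur in the $w\eta$. Their sum over $w$ is then a $W_M$-invariant vector in the span of these coroots, hence zero, and this forces $\eta=0$. Thus the real polyhedron defining $\{\eta\in\Sigma_c:\deg\eta\le d\}$ contains no ray, and is bounded.

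(2) By (1), an element of $\widehat H_M(c)$ is a series of homogeneous elements of $H_M$ with degrees bounded below. So convolution is defined degree by degree, and it maps $\widehat H_M(c)\times\widehat H_M(c')$ to $\widehat H_M(c+c')$.

Let $w,w'\in W_M$. If $\pi^{\eta'}w'\le\pi^\eta w$ in the Bruhat order, then $\eta'$ lies in the convex hull of $W_M\eta$. So the set of $\pi^\eta w$ with $\eta\in\Sigma_c$ is closed downwards, and (H1) and (H2) give
\begin{equation}\label{eqn-Hc}
H_M\cap\widehat H_M(c)=\bigoplus_{w\in W_M}\theta(\mathbb C[\Sigma_c])\,\chi^M_w .
\end{equation}
By Gordan's lemma, $\mathbb C[\Sigma_0]$ is a finitely generated algebra and $\mathbb C[\Sigma_c]$ is a finite module over it. Hence $A=\mathbb C[\Sigma_0]^{W_M}$ is a finitely generated graded algebra, with $A_0=\mathbb C$, and both $\mathbb C[\Sigma_c]^{W_M}$ and (\ref{eqn-Hc}) are finite graded $A$-modules. The completion $\widehat A=\prod_dA_d$ is flat over $A$. Its tensor product with a finite graded module is the product of the graded pieces of that module. Taking the union over $c$, we obtain
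\[
\widehat Z_M=\widehat A\otimes_AZ_M\qquad\text{and}\qquad\widehat H_M=\widehat A\otimes_AH_M .
\]
This proves (2), and shows that $\widehat Z_M$ is flat over $Z_M$.

(3) For $\nu'\in W_0\nu\setminus\{\nu\}$ and $w\in W_M$, the element $w(\nu'-\nu)=w\nu'-\nu$ is a nonempty sum of negative coroots. Thus $\nu'-\nu\in\Sigma_0\setminus\{0\}$. So $D$ is a power of $X^\nu$ times an element of $A$ with constant term $1$, and it is invertible in $\widehat Z_M$. If $w\in W_0$ fixes a closed point of $\operatorname{Spec}R$, then $X^\nu-X^{w\nu}$ vanishes there. The stabilizer of a point with $D\ne0$ is therefore contained in $W_M$, and the quotients by $W_M$ and by $W_0$ have the same completed local ring at the images of this point. So $Z_M[D^{-1}]$ is \'etale over $Z$. Since $\widehat Z_M$ is flat over $Z_M[D^{-1}]$, it is flat over $Z$.
\end{proof}

The algebra $\widehat H_M=\widehat Z_M\otimes_{Z_M}H_M$ acts on $\widehat\cV_M=\widehat R\otimes_R\cV_M$. Working degree by degree, we see that this action is convolution of functions on $M$, and that it is faithful by (H1).

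We write $\widehat\cV$ for the module attached to $\bar G$ itself. It is free over $\widehat R$ with basis $\phi_w$, $w\in W_0$. We have $\ord(e^*_\omega h)=\pair\omega\eta$ for $h\in U\pi^\eta\bar K$. So $\widehat\cV$ is the space of functions on $\bT(O_E)U\backslash\bar G/\bar I$ on whose support each $e^*_\omega h$ is bounded. Let $\cE$ be the algebra of its $\widehat R$-linear endomorphisms, written on the right.

\begin{Lem}\label{lem-action}
The formula
\begin{equation}\label{eqn-action}
(\phi\,\sigma(f))(g)=\sum_{h\in\bar G/\bar I}\phi(h)f(h^{-1}t^\lambda g)\qquad(\phi\in\widehat\cV,\ f\in\cH_\lambda,\ \lambda\in L^+)
\end{equation}
defines an algebra homomorphism $\sigma:\cH(G,I)\to\cE$, which extends the usual action of $\cH_0$.
\end{Lem}

\begin{proof}
In the nonzero terms, $e^*_\omega h$ and $h^{-1}p_\lambda g$ are bounded. For fixed $g$ this bounds $h^{-1}e_\omega$, so the sum is finite by Lemma \ref{lem-proper}(2). It also bounds $e^*_\omega g=(e^*_\omega h)(h^{-1}p_\lambda g)$ on the support of the sum. By Lemma \ref{lem-stab}, the sum is left $N$-invariant, and its formation commutes with left translation by $M$. Hence it lies in $\widehat\cV$, and $\sigma(f)$ is $R$-linear. Linearity over $\widehat R$ follows by interchanging two sums. So does $\sigma(f*f')=\sigma(f)\sigma(f')$, in view of (\ref{eqn-kernel}). In both cases the double sum has finitely many nonzero terms, as one sees by replacing all functions and coefficients by their absolute values.
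\end{proof}

We now compute $\sigma$ on $\cH_\lambda$. For $\phi\in\widehat\cV$, $f\in\cH_\lambda$, $a,b\in W^\lambda$ and $m\in M$, put
\[
\phi^b(m)=\phi(mb^{-1}),\qquad [f]_{ab}(m)=f(amt^\lambda b^{-1}),
\]
\[
S_{ba}(m)=\mathrm{Card}\,\bigl((Nb^{-1}\bar I\cap mN^-a^{-1}\bar I)/\bar I\bigr).
\]
The last number is finite by Lemma \ref{lem-proper}(2), and depends only on $I_MmI_M$. The map $\phi\mapsto(\phi^b)$ identifies the $\widehat R$-module $\widehat\cV$ with the module of row vectors over $\widehat\cV_M$ indexed by $W^\lambda$. In this way
\[
\cE_\lambda:=\Mat_{W^\lambda}(\widehat H_M)
\]
becomes a subalgebra of $\cE$ containing the scalars $\widehat Z_M$. By Proposition \ref{prop-bruhat} and (\ref{eqn-ord}), the map $f\mapsto[f]$ is a linear bijection $\cH_\lambda\to\cE_\lambda$. The matrix $S=(S_{ba})$ is that of a standard intertwining operator. Such operators are inverted in \cite{BeK,Wa}; at Iwahori level there is a short direct argument.

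\begin{Prop}\label{prop-matrix}
The matrix $S$ is an invertible element of $\cE_\lambda$ with $S_{11}=1$, and $\sigma(f)=S[f]$ for $f\in\cH_\lambda$. Consequently, $\sigma$ maps $\cH_\lambda$ bijectively onto $\cE_\lambda$.
\end{Prop}

\begin{proof}
A coset counted by $S_{ba}(m)$ has the form $ub^{-1}\bar I=mu^-a^{-1}\bar I$ with $u\in N$ and $u^-\in N^-$. Then $k=u^{-1}mu^-\in\bar K$, and $mp_\lambda=p_\lambda kp_\lambda$ is integral on every $V_\omega$. So $S_{ba}\in\widehat H_M(0)$. If $a=b=1$, then $k\in\bar I$, and the Iwahori factorization gives $u,m,u^-\in\bar I$. Thus $S_{11}=1$.

Write $S=S^0+S^+$, where $S^0$ has degree zero and $S^+$ has only positive degrees. By Lemma \ref{lem-complete}(1), the entries of $S^0$ are supported on $K_M$, so they are determined by their values at $m=w\in W_M$. In that case $u^{-1}(wu^-w^{-1})\in\bar K$, and (F2) gives $u,u^-\in\bar K$. The cosets counted by $S_{ba}(w)$ are therefore $\mathbb F_q$-points of
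\[
(\bB b^{-1}\bB\cap\bB^-wa^{-1}\bB)/\bB .
\]
This variety is empty unless $wa^{-1}\le b^{-1}$, and it is a point if $wa^{-1}=b^{-1}$. Since $\ell(wa^{-1})=\ell(w)+\ell(a)$, we find that $S^0_{aa}=1$, and that $S^0_{ba}=0$ if $a\ne b$ and $\ell(a)\ge\ell(b)$. So $S^0$ is unitriangular. The series $\sum_{i\ge0}(-(S^0)^{-1}S^+)^i(S^0)^{-1}$ converges degree by degree to an inverse of $S$ with entries in $\widehat H_M(0)$.

Finally, take $g=mc^{-1}$ in (\ref{eqn-action}), with $c\in W^\lambda$. By (\ref{eqn-orbits}), each coset $h\bar I$ lies in $m_1Nb^{-1}\bar I\cap m_2N^-a^{-1}\bar I$ for unique $a,b\in W^\lambda$ and $m_1,m_2\in M/I_M$. There are $S_{ba}(m_1^{-1}m_2)$ such cosets, and each contributes $\phi^b(m_1)[f]_{ac}(m_2^{-1}m)$. Hence $(\phi\,\sigma(f))^c=\sum_{a,b}\phi^b*S_{ba}*[f]_{ac}$.
\end{proof}

\begin{Prop}\label{prop-base}
The homomorphism $\widehat Z_M\otimes_Z\cH_0\to\cE$ given by $z\otimes h\mapsto z\sigma(h)$ is injective, and its image is $\cE_\lambda$.
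\end{Prop}

\begin{proof}
Let $\mathcal A$ be the image. The algebra $\cE_\lambda=\sigma(\cH_\lambda)$ contains $\widehat Z_M$ and is stable under multiplication by $\sigma(\cH_0)$, so it contains $\mathcal A$. By Lemma \ref{lem-complete}(2) and Proposition \ref{prop-matrix}, it is spanned over $\widehat Z_M$ by the elements $\sigma(\chi_w)$ with $w$ in $C_\lambda$. By Lemma \ref{lem-IM}(3), the equality $\mathcal A=\cE_\lambda$ will follow once we show that $\epsilon=\sigma(\chi_{t^\lambda})$ lies in $\mathcal A$.

We have $\epsilon=S\mathbf e_{11}$, where $\mathbf e_{11}$ is a matrix unit. As $S$ is invertible and $S_{11}=1$, this is an idempotent of rank $|W_M|$ over $\widehat R$. The element $\pi^\nu$ is central in $M$, and $\chi^M_{\pi^\nu}$ acts on $\widehat\cV_M$ as the scalar $q^{\pair\rho\nu}X^\nu$. Thus $\sigma(\chi_{\pi^\nu t^\lambda})=q^{\pair\rho\nu}X^\nu\epsilon$. Put $\Theta=q^{-\pair\rho\nu}\sigma(\chi_{\pi^\nu})$, which is the action of $\theta(X^\nu)\in\cH_0$. Lemma \ref{lem-IM}(1) gives
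\begin{equation}\label{eqn-eigen}
\Theta\epsilon=\epsilon\Theta=X^\nu\epsilon .
\end{equation}
The polynomial $\prod_{\nu'\in W_0\nu}(T-X^{\nu'})$ has coefficients in $Z$ and vanishes at $X^\nu$, so it annihilates $\Theta$. By (H2), $\Theta$ is triangular in the basis $\phi_w$, with diagonal entries $X^{w\nu}$ for $w\in W_0$. Therefore
\[
\epsilon'=D^{-1}\prod_{\nu'\in W_0\nu,\ \nu'\ne\nu}(\Theta-X^{\nu'})
\]
is the projector onto the $X^\nu$-eigenspace of $\Theta$, and has rank $|W_M|$. It lies in $\mathcal A$ by Lemma \ref{lem-complete}(3). From (\ref{eqn-eigen}) we get $\epsilon\epsilon'=\epsilon'\epsilon=\epsilon$. So $\epsilon'-\epsilon$ is an idempotent of trace zero, and $\epsilon=\epsilon'\in\mathcal A$.

The $Z$-module $\cH_0$ is finite and torsion-free of rank $|W_0|^2$, so it embeds in a free module. By flatness, $\widehat Z_M\otimes_Z\cH_0$ is torsion-free of rank $|W_0|^2$ over the domain $\widehat Z_M$. Its quotient $\cE_\lambda$ has rank $|W^\lambda|^2|W_M|^2=|W_0|^2$ by Lemma \ref{lem-complete}(2). The kernel is therefore torsion, hence zero.
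\end{proof}

We now let $\lambda$ vary. Since $W_{\lambda+\mu}=W_\lambda\cap W_\mu$ for $\lambda,\mu\in L^+$, the sum
\[
\cZ=\bigoplus_{\lambda\in L^+}\widehat R^{\,W_\lambda}\,Y^\lambda
\]
is a subalgebra of the group algebra $\widehat R[L]$, whose basis we denote by $Y^\lambda$.

\begin{Thm}\label{thm-structure}
There is an isomorphism of $L^+$-graded algebras
\[
\cH(G,I)\cong\cZ\otimes_Z\cH_0
\]
which is the identity on $\cH_0$. In particular, $\cH(G,I)$ depends only on $q$, $n$ and the root datum of $\bG$.
\end{Thm}

\begin{proof}
We map both algebras to $\cE[L]$. The first map sends $f\in\cH_\lambda$ to $\sigma(f)Y^\lambda$, and the second sends $zY^\lambda\otimes h$ to $z\sigma(h)Y^\lambda$. They are homomorphisms by Lemma \ref{lem-action}. By Propositions \ref{prop-matrix} and \ref{prop-base}, both are injective with image $\bigoplus_{\lambda\in L^+}\cE_\lambda Y^\lambda$.
\end{proof}

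We identify the two algebras. Explicitly, $zY^\lambda\in\cZ$ is the function $f\in\cH_\lambda$ with $[f]=zS^{-1}$.

\begin{Thm}\label{thm-center}
The center of $\cH(G,I)$ is $\cZ$, and $\cH(G,I)$ is a finite module over it.
\end{Thm}

\begin{proof}
Let $h_1,\dots,h_r$ generate the $Z$-module $\cH_0$. They generate the $\cZ$-module $\cH(G,I)$. By (H3), the $Z$-linear map $\cH_0\to\cH_0^r$ given by $h\mapsto(h*h_i-h_i*h)_i$ has kernel $Z$. Since $\cZ$ is flat over $Z$ by Lemma \ref{lem-complete}(3), the same map on $\cZ\otimes_Z\cH_0$ has kernel $\cZ$.
\end{proof}

\begin{Thm}\label{thm-satake}
Let $du$ be the Haar measure on $U$ for which $\bU(O_E)$ has volume $1$. Then
\[
\mathcal S(f)=\sum_{\lambda\in L^+}\sum_{\eta\in\Lambda}q^{\pair\rho\eta}\Bigl(\int_Uf(u\pi^\eta t^\lambda)\,du\Bigr)X^\eta Y^\lambda
\]
defines an algebra isomorphism $\mathcal S:\cH(G,K)\to\cZ$. Thus the spherical Hecke algebra is commutative, and it is isomorphic to the center of $\cH(G,I)$.
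\end{Thm}

\begin{proof}
Let $\epsilon_K\in\cH_0$ be the idempotent of $K$. The map $f\mapsto[K:I]^{-1}f$ identifies the algebra $\cH(G,K)$ with $\epsilon_K*\cH(G,I)*\epsilon_K$. By Theorem \ref{thm-structure} and (H3), the latter is free over $\cZ$ with basis $\epsilon_K$. This gives an isomorphism $\cH(G,K)\cong\cZ$, which we compute.

Suppose that $f\in\cH_\lambda(K)$ corresponds to $zY^\lambda$, where $z=\sum z_\eta X^\eta$. The characteristic function $\phi_K=\sum_{w\in W_0}\phi_w$ of $U\bar K$ is fixed by $\epsilon_K$. So (\ref{eqn-action}) gives
\begin{equation}\label{eqn-satake}
(z\phi_K)(g)=\sum_{h\in\bar G/\bar K}\phi_K(h)f(h^{-1}t^\lambda g).
\end{equation}
At $g=\pi^\eta$ the left side is $q^{-\pair\rho\eta}z_\eta$, and the right side is $\int_Uf(u\pi^\eta t^\lambda)\,du$.
\end{proof}

\section*{Appendix}

We record explicit formulas, first for the Satake transform and then for $SL_2$.

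\medskip

(1) Let $\lambda\in L^+$, let $\eta\in\Lambda$ be dominant for $\bM$, and let $f$ be the characteristic function of $K\pi^\eta t^\lambda K$. Put $c_\alpha=(1-q^{-1}X^{-\alpha^\vee})/(1-X^{-\alpha^\vee})$. Let $P_{\lambda,\eta}=\sum q^{-\ell(w)}$, the sum being over the stabilizer of $\eta$ in $W_\lambda$. Then
\[
\mathcal S(f)=\frac{q^{\pair\rho\eta}}{P_{\lambda,\eta}}\;Y^\lambda\sum_{w\in W_\lambda}w\Bigl(X^\eta\prod_{\alpha>0}c_\alpha\Bigr),
\]
where the rational function on the right is expanded in $\widehat R$.

To prove this, restrict (\ref{eqn-satake}) to $M$ and group the cosets $h\bar K$ according to $\bar G=MN^-\bar K$. By Proposition \ref{prop-bruhat}, the right side becomes the convolution of $\psi(m)=\int_{N^-}\phi_K(mu^-)\,du^-$ with the characteristic function of $K_M\pi^\eta K_M$. Here $K_M$ and $N^-\cap\bar K$ have volume $1$. The Gindikin-Karpelevich formula states that $\psi=(\prod_\alpha c_\alpha)\,\phi_K|_M$, the product being over the roots of $\bN$. Macdonald's formula for $M$ states that the convolution multiplies $\phi_K|_M$ by $q^{\pair\rho\eta}P_{\lambda,\eta}^{-1}\sum_{w\in W_\lambda}w(X^\eta\prod_\alpha c_\alpha)$, the product being over the positive roots of $\bM$. For both formulas see \cite{Mac,HKP}. The first product is $W_\lambda$-invariant, so the assertion follows.

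\medskip

(2) Let $\bG=SL_2$ and $n=2$. Following \cite{L}, let $\chi^{(1)}_{i,j}$ and $\chi^{(2)}_{i,j}$ be the functions $\chi_w$ for
\[
w=\begin{pmatrix}t_1^it_2^j&0\\0&t_1^{-i}t_2^{-j}\end{pmatrix}\qquad\text{and}\qquad
w=\begin{pmatrix}0&t_1^it_2^j\\-t_1^{-i}t_2^{-j}&0\end{pmatrix}.
\]
They lie in $\cH_\lambda$ with $\lambda=|j|\alpha^\vee$. A sum $\sum_ic_i\chi^{(a)}_{i,j}$ has bounded support exactly when the indices $i$ occurring in it are bounded above (for $j>0$), bounded below (for $j<0$), or finite in number (for $j=0$). These are the support conditions of \cite{L}.

For $j>0$ we have $W^\lambda=\{1,s\}$ and $\widehat H_M=\mathbb C((\delta^{-1}))$, where $\delta=\chi^M_{\pi^{\alpha^\vee}}$. In terms of matrix units,
\[
[\chi^{(1)}_{i,j}]=\delta^i\mathbf e_{11},\quad[\chi^{(2)}_{i,j}]=\delta^i\mathbf e_{1s},\quad
[\chi^{(2)}_{-i,-j}]=\delta^i\mathbf e_{s1},\quad[\chi^{(1)}_{-i,-j}]=\delta^i\mathbf e_{ss}.
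\]
The sets $N\bar I$ and $Ns\bar I$ consist of the matrices with bottom row in $\pi O_E\times O_E^\times$ and in $O_E^\times\times O_E$, respectively. Counting cosets gives
\[
S_{11}=S_{ss}=1,\qquad S_{1s}=(q-1)\sum_{r\ge1}q^{r-1}\delta^{-r},\qquad S_{s1}=(q-1)\sum_{r\ge0}q^r\delta^{-r}.
\]
By Proposition \ref{prop-matrix}, all products of homogeneous elements of nonzero degree are given by the single formula $[f*f']=[f]S[f']$. For example, if $j,l>0$, then
\[
\chi^{(2)}_{i,j}*\chi^{(1)}_{k,l}=(q-1)\sum_{m\le i+k}q^{i+k-m}\chi^{(1)}_{m,j+l}.
\]
This agrees with formula (2)(a) in the appendix of \cite{L}, up to the normalizing factor $q^{-1}$ used there.

\medskip

(3) Denote the product of \cite{L} by $\circ$. By definition, $\chi^{(a)}_{i,j}\circ\chi^{(b)}_{k,l}$ is zero if $jl<0$. Otherwise it is $q^{-1}$ times the part of $\chi^{(a)}_{i,j}*\chi^{(b)}_{k,l}$ with second subscript $j+l$. In that case $|j+l|=|j|+|l|$, so \cite[Theorem 2.7]{L} follows from parts (1) and (3) of Theorem \ref{thm-finite}.

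The product $\circ$ is not associative. Its identity is $\iota=q\chi^{(1)}_{0,0}$. Put $\varphi=q^{1/2}\chi^{(2)}_{0,0}$ and $h=\chi^{(1)}_{0,-1}$. By Proposition 3.7 and formula (2)(f) in the appendix of \cite{L}, we have $\varphi\circ\varphi=(q^{1/2}-q^{-1/2})\varphi+\iota$ and $\varphi\circ h=0$. Hence
\[
(\varphi\circ\varphi)\circ h=h\ne0=\varphi\circ(\varphi\circ h).
\]
In $\cH(G,I)$ we have instead $\chi^{(2)}_{0,0}*\chi^{(1)}_{0,-1}=\chi^{(2)}_{0,1}$, by the proof of Lemma \ref{lem-IM}(2). The product $\circ$ drops this term because its second subscript has changed sign.

\end{document}
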